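# Two clocks and a step: a short proof that the step oscillator is an L-shaped billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Elliott, Firester, Gonen Cohen, Pnueli and Rom-Kedar proved that two uncoupled oscillators bouncing off a step move like a billiard in an L-shaped or rectangular table, and that the system is not Liouville integrable. We give a proof that uses no action-angle variables, time-of-flight integrals, unfolding or genus computation. The conjugacy follows from the fact that two periodic orbits of equal period are conjugate. The argument also applies to non-reversible Hamiltonians for which no change of position coordinates produces a billiard.

## 1. The theorem

Let $H=H_1+H_2$ with $H_i=p_i^2/2+V_i(q_i)$. Each $V_i$ is smooth, $V_i(0)=0$, $qV_i'(q)>0$ for $q\ne0$, and $V_i(q)\to\infty$ as $|q|\to\infty$. The particle moves outside the step

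$$S=\{q_1<w_1,\ q_2<w_2\},\qquad w_1w_2\neq0,$$

and is reflected by $p_i\mapsto-p_i$ on the side $q_i=w_i$ of $S$. Both energies $e_i=H_i$ are conserved. A *level* is the set of states with given $(e_1,e_2)$. Put $h_i=V_i(w_i)>0$.

For $e_i>0$, the curve $C_i=\{H_i=e_i\}$ consists of the two graphs $p_i=\pm\sqrt{2(e_i-V_i)}$ over the compact interval $\{V_i\le e_i\}$. It is a circle without equilibria, hence one periodic orbit. Let $T_i=2\pi/\omega_i$ be its period.

If $e_i>h_i$, then $w_i$ is interior to that interval, and

$$A_i=C_i\cap\{q_i<w_i\}$$

is an open arc. The orbit enters it at a point $a_i$ and exits at a point $b_i$. These are the two points of $C_i$ over $w_i$, so reflection takes $a_i$ to $b_i$. Let $\tilde T_i$ be the time per period spent outside $A_i$, and put

$$\theta_i=\pi\tilde T_i/T_i\in(0,\pi),\qquad L=[0,\pi]^2\setminus\{x_1>\theta_1,\ x_2>\theta_2\}.$$

In the notation of [1], $\theta_i=\theta_i^{wall}$ and $L=L(\pi,\pi,\theta_1^{wall},\theta_2^{wall})$.

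**Theorem** ([1, Theorem 2.2]). *Let $h>h_1+h_2$, and consider the levels with $e_1+e_2=h$.*

1. *If $h_1<e_1<h-h_2$, the flow on the level is topologically conjugate to the billiard flow in $L$ with velocities $(\pm\omega_1,\pm\omega_2)$.*
2. *On every other level it is topologically conjugate to a directional billiard flow in a rectangle.*
3. *Each level in (1) is regular and connected, and its flow is not conjugate to a linear flow on a torus. Hence the system is not Liouville integrable in the sense of [1, Definition 1.1].*
4. *Both families of levels have positive measure in the energy surface.*

**Conventions.** Conjugacies preserve time. In both systems, the states just before and after a reflection are identified. Trajectories stop at the re-entrant corner, and we delete the states there. At a convex billiard corner both velocity components reverse.

The four endpoint levels in (2) are read as they must be in [1]:

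- If $e_i=0$, then $C_i$ is a point and the rectangle degenerates to a segment.
- If $e_i=h_i$, oscillator $i$ touches $w_i$ with zero velocity. This grazing is not a collision and does not stop the motion, even at the corner. If also $w_i>0$, we discard the states with $q_i=w_i$ and $q_j<w_j$, $j\neq i$, since no trajectory passes through them.

If one prefers to stop at the corner on the grazing levels too, one deletes the corner states and their images under the conjugacy.

## 2. Earlier proofs and what is new

The original proof [1, §3] has six lemmas. It classifies the levels by their impacts, introduces action-angle variables, and computes the reflection law in them. It then builds a cross-shaped flat surface and folds it onto $L$. Non-integrability is deduced from the genus of that surface.

The simplest earlier proof of the conjugacy that I know is due to Frączek and Rom-Kedar [2, §3]. Frączek [3, §2] extends it to non-even potentials and arbitrary rectilinear polygons. It uses the change of variables

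$$(q_i,p_i)\mapsto\big(\eta_i(q_i),\,\eta_i'(q_i)p_i\big),\qquad \eta_i(q)=\int_0^q\frac{dy}{\sqrt{2(e_i-V_i(y))}}.$$

One differentiates along trajectories to obtain constant speed. One then extends the map to the turning points, where the integral is improper and $\eta_i'p_i$ has the form $\infty\cdot0$, and identifies the image table. The topology of the level is found by unfolding the table to a translation surface.

The proof below makes two changes.

**The equations of motion are never transformed.** The step system and the billiard are already instances of the same rule: two periodic motions may not be in their marked arcs at the same time. Such a system is determined by four durations, so it is enough to compare these. Turning points need no separate treatment.

**Non-integrability is proved locally.** We follow trajectories through one collision near the corner. This replaces the construction of a closed surface and the determination of its genus.

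The proof also uses fewer hypotheses than the earlier ones, which rely on the symmetry $p_i\mapsto-p_i$. Section 4.1 gives the resulting extension.

Some ingredients are old. The picture of a level as a torus with a rectangular hole appears in [1], and for mechanical Hamiltonians our conjugating map agrees with the earlier ones up to normalisation. The splitting of nearby trajectories at a re-entrant corner is classical [4], and its contrast with torus flows is noted, for example, in [5]. No result of these papers is used below.

## 3. Proof

Call a periodic orbit, with its flow, a *clock*. Let $z(t)$ and $z'(t)$ be motions of two clocks with the same least period $T$. Each parametrises its clock homeomorphically by $\mathbb R/T\mathbb Z$. Hence

$$z(t)\longmapsto z'(t)\quad\text{is a conjugacy.}\tag{$*$}$$

A point bouncing in $[0,\ell]$ at speed $\omega$ is a clock $B(\ell,\omega)$ of period $2\ell/\omega$. A directional billiard in a rectangle is the product of two such clocks.

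**Proof of (1).** Here $e_i>h_i$ for both $i$. The particle would be in $S$ exactly when both clocks $C_i$ are in their arcs $A_i$. So the definition of the step system reads as follows.

> **Exclusion rule.** The states are the points of $(C_1\times C_2)\setminus(A_1\times A_2)$. Both clocks run freely, except that a clock that reaches the entry of its arc while the other is inside its own arc jumps to the exit. The motion stops if both clocks are at endpoints of their arcs.

The billiard in $L$ obeys the same rule, with clocks $B(\pi,\omega_i)$ and arcs $\{x_i>\theta_i\}$. Reflections in the four outer sides are part of the free running, and reflections in the two inner sides are the jumps.

The clock $B(\pi,\omega_i)$ has period $2\pi/\omega_i=T_i$ and spends time $2\theta_i/\omega_i=\tilde T_i$ outside its arc, exactly as $C_i$ does. Thus $(*)$, with both motions started at the exits, matches the arcs, their entries and their exits. The product of these two maps respects every clause of the rule, and hence also the identified and deleted states. It is the required conjugacy.

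**Proof of (2).** By symmetry assume $e_1\le h_1$, so that $e_2>h_2$. Then $q_1$ never crosses $w_1$.

If $w_1<0$, there are no collisions and the flow is $C_1\times C_2$. By $(*)$ this is the billiard $B(\pi,\omega_1)\times B(\pi,\omega_2)$.

If $w_1>0$, the particle stays above the step. The second clock then skips $A_2$ every time, and so becomes a clock of period $\tilde T_2$, independent of the first. By $(*)$ the flow is the billiard $B(\pi,\omega_1)\times B(\theta_2,\omega_2)$.

When $e_1=0$, omit the first factor.

**Proof of (3).** The level is regular because $dH_i\ne0$ on $C_i$. It is connected because a torus with a rectangle removed is connected.

Write $\Phi^t$ for the step flow, and $c+t$ for the result of running a clock freely from $c$ for time $t$. Fix $\varepsilon>0$ with $2\varepsilon<\min_i\{\tilde T_i,\,T_i-\tilde T_i\}$. For $|\delta|<\varepsilon$ let

$$z_\delta=(a_1-\varepsilon+\delta,\ a_2-\varepsilon).$$

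The clock that reaches its arc first enters it, and the other jumps. Therefore

$$\Phi^{2\varepsilon}(z_\delta)=\begin{cases}(a_1+\varepsilon+\delta,\ b_2+\varepsilon),&\delta>0,\\ (b_1+\varepsilon+\delta,\ a_2+\varepsilon),&\delta<0.\end{cases}$$

As $\delta\to0^\pm$, these converge to two distinct states $u^\pm$, while $z_\delta\to z_0$. None of $z_0,u^+,u^-$ lies on a wall. A conjugacy $\Psi$ to a linear torus flow $\rho^t$ would give, by continuity,

$$\Psi(u^+)=\rho^{2\varepsilon}\Psi(z_0)=\Psi(u^-),$$

contradicting injectivity.

**Proof of (4).** Let $I$ be $(h_1,h-h_2)$ or $(0,h_1)$. For $e_1\in I$ we have $e_2>h_2$, so $C_2$ has points with $q_2>w_2$. Hence $\{H=h,\ H_1\in I,\ q_2>w_2\}$ is a non-empty open subset of the energy surface, and has positive Liouville measure. The two choices of $I$ give one such subset in each family. ∎

The proof of (3) uses only trajectory segments that miss the corner. So no rule for continuing the motion through the corner can restore integrability.

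## 4. Complements

The theorem is now proved. This section records three further uses of the exclusion rule.

### 4.1. Non-reversible Hamiltonians

**Proposition.** *Let $H_1,H_2$ be any smooth Hamiltonians on $\mathbb R^2$. Suppose that each $C_i=\{H_i=e_i\}$ is a single periodic orbit that meets the line $q_i=w_i$ in exactly two points, both transversally. Let an impact on the side $q_i=w_i$ replace the incoming point by the other one. Then conclusions (1) and (3) hold for this level, with $T_i,\tilde T_i,\omega_i,\theta_i$ defined as before.*

*Proof.* The motion obeys the exclusion rule, and $dH_i\ne0$ on $C_i$. The proofs of (1) and (3) used nothing else. ∎

For example, take $H_i=\exp(p_i)-p_i-1+q_i^2/2$ and $e_i>w_i^2/2$. This function is strictly convex and proper, so the hypotheses hold. Over an interior position $q_i$, the two velocities $u=\exp(p_i)-1$ are the two non-zero solutions of

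$$u-\log(1+u)=e_i-q_i^2/2.$$

They are not opposite, since $\log\frac{1+u}{1-u}>2u$ for $0<u<1$. So the four velocity vectors over an interior point $(q_1,q_2)$ do not sum to zero, whereas the four billiard velocities do.

Thus no diffeomorphism of position space turns this motion into the billiard motion. The conjugacy nevertheless exists, by the same proof as before.

### 4.2. The genus

We return to the Hamiltonians of §1. On a level in (1), restore the four corner states as a single point. The result is the torus $C_1\times C_2$ with the open rectangle $Q=A_1\times A_2$ removed and the opposite sides of $Q$ identified.

Cut along the boundary of a slightly larger rectangle. The outer piece is a torus with a hole. Before gluing, the inner piece is an exterior collar of $\partial Q$, which is homeomorphic to an interior collar by a map fixing $\partial Q$. After gluing it is therefore also a torus with a hole.

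So the level has genus two. The levels in (2) with $e_1,e_2>0$ are products of two circles. This gives the changes of genus in [1, Corollary 2.3].

### 4.3. The return map

Consider the return map $F$ to the section where $q_1$ is maximal. On a level in (2) with $e_1,e_2>0$, the flow is a product of two clocks, so $F$ is a rotation.

On a level in (1), let $s\in\mathbb R/T_2\mathbb Z$ be time on $C_2$, measured from the maximum of $q_2$. By reversibility, the maximum of $q_i$ lies halfway in time from $b_i$ to $a_i$. So the complement of $A_2$ is $J=[-\tilde T_2/2,\tilde T_2/2]$.

Let $R(s)=s+\tilde T_1/2$. Let $G$ be the identity outside $J$, and on $J$ the rotation by $T_1-\tilde T_1$ modulo $\tilde T_2$. Then, except at the finitely many points that run into the corner before returning,

$$F=R\circ G\circ R.$$

Indeed, both clocks first run freely for time $\tilde T_1/2$, until the first reaches $a_1$. If the second is then in $A_2$, the first jumps to $b_1$ at once. Otherwise the first takes time $T_1-\tilde T_1$ to reach $b_1$, while the second runs round $J$, skipping $A_2$. Finally both run freely for time $\tilde T_1/2$.

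Let $r$ be the remainder of $T_1-\tilde T_1$ modulo $\tilde T_2$. Then $F$ exchanges three arcs, of lengths

$$T_2-\tilde T_2,\qquad \tilde T_2-r,\qquad r,$$

the last possibly empty. Multiplying by $\omega_2$ gives the lengths in [1, Theorem 4.2]. Cutting the circle at a point $c$ adds the break points $c$ and $F^{-1}(c)$, and gives an exchange of at most five intervals.

*Remark.* Theorems 2.5 and 4.2 in the arXiv version of [1] also assert that all five intervals are non-empty on almost every level in (1), with the cut $c$ at the minimum of $q_2$. That additional assertion can fail. Take $V_i=q^2/2$ and $w_1,w_2<0$. The trajectory $(\sqrt{2e_1}\cos t,\,-\sqrt{2e_2}\cos t)$ has $q_1q_2\le0$, so it never meets the step. Hence $F(c)=c$, and at most four intervals occur on every level in (1). This does not affect the main theorem.
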